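\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\textwidth20mm \advance\hoffset-10mm
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathcal{F}}
\newcommand\PP{\mathcal{P}}
\newcommand\KK{\mathcal{K}}
\newcommand\DD{\mathcal{D}}
\newcommand\EE{\mathbb{E}}
\newcommand\LL{\mathbb{L}}
\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Sym{\mathrm{Sym}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Translations for the $(k,1)$-generalized Fourier transform]
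{Positive $L^p$-bounded translations for the $(k,1)$-generalized Fourier transform and the root system $B_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove product formulas for the kernel of the $(k,1)$-generalized Fourier transform associated with the group $\Z_2^d$. If $d\ge5$, then for every multiplicity $k\ge0$ the generalized translation is bounded on $L^p$, $1\le p\le\infty$, and its average over sign changes is a positive contraction on even functions. For $d=2,3,4$ the same holds under explicit conditions on $k$. As applications, we obtain Young's inequality with no radial factor, and R\"osler's positive product formula for Bessel functions of type $B_2$ in a two-parameter range containing all constant multiplicities $k\ge1/4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Dunkl analysis the group of translations is replaced by operators $\tau^y$ defined as multipliers. They are $L^p$-bounded for the group $\Z_2^d$, where everything factors into one-dimensional pieces \cite{Ros95,ThaXu05}. For a general reflection group, D.\,V.~Gorbachev, V.\,I.~Ivanov and S.\,Yu.~Tikhonov \cite{GIT} worked instead with the spherical mean of $\tau^y$, which is positive by a theorem of M.~R\"osler \cite{Ros03}. They showed that it is an $L^p$-contraction and derived Young's inequality for convolutions with one radial factor.

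Two questions lie beyond the radial theory. The first is whether $\tau^y$ itself is $L^p$-bounded. The second is whether its average over the reflection group is positive on invariant functions. This is R\"osler's conjecture \cite{Ros03} on a positive product formula for generalized Bessel functions. It holds for the multiplicities of symmetric spaces. In type $B$, R\"osler \cite{Ros07} also proved it along three continuous series, in which one of the two multiplicities equals $1/2$, $1$ or $2$.

Both questions make sense for the $(k,a)$-generalized Fourier transform of S.~Ben Sa\"id, T.~Kobayashi and B.~{\O}rsted \cite{BKO}, of which the Dunkl transform is the case $a=2$. The other case with an explicit kernel is $a=1$. There the kernel depends on $|x|$ and does not factor even for $\Z_2^d$. The results known to us concern either $d=1$ (see \cite{Amr}) or radial functions, on which the translation is positive \cite{BenDel}.

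The purpose of this paper is to answer both questions for $a=1$ and the group $\Z_2^d$. We do so for all multiplicities if $d\ge5$, and for all multiplicities outside an explicit bounded set if $d=2,3,4$. For $d=2$ the transform of even functions is the invariant Dunkl transform of type $B_2$. Thus we obtain R\"osler's conjecture for $B_2$ on a set of multiplicities with non-empty interior.

When all $2k_j+1$ are integers, the product formula describes an addition of random vectors on a light cone. We continue it in the dimensions, an idea taken from \cite{Ros07}. The continuation involves Riesz distributions on $3\times3$ matrices, which are not measures when $0<k_j<1/2$. The main step is to show that they become positive, even after an exponential tilt, once one of the six matrix variables is integrated out. A related phenomenon is known for the multivariate gamma distribution \cite{Roy}.

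These results fall short of the two general problems. We do not prove the $L^p$-boundedness of the Dunkl translation for an arbitrary group, and even for $B_2$ a bounded set of multiplicities remains untreated.

Section~2 fixes the notation. In Section~3 we state the product formulas and deduce the $L^p$-bounds and Young's inequality. Section~4 contains the lemma on Riesz distributions. It is used in Section~5 to construct a positive functional, from which the product formulas are obtained in Section~6. Section~7 deals with the root system $B_2$.

\section{Notation}

Let $d\ge2$ and $k=(k_1,\dots,k_d)$, $k_j\ge0$. We put
\[
\lambda=\frac d2-1+\sum_{j=1}^dk_j,\qquad \alpha_j=k_j+\frac12,
\]
so that $\sum\alpha_j=\lambda+1$, and we always assume $\lambda>0$. The closed positive orthant is denoted by $\R_+^d$. For $I\subset\{1,\dots,d\}$ we write $x^I=\prod_{j\in I}x_j$. A function is called \emph{even} if it is even in each variable. Let
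\[
v_k(x)=\prod_{j=1}^d|x_j|^{2k_j},\qquad d\mu_k(x)=c_k|x|^{-1}v_k(x)\,dx,\qquad \int_{\R^d}e^{-|x|}\,d\mu_k(x)=1.
\]
The norm of $L^p=L^p(\R^d,d\mu_k)$ is $\|\cdot\|_p$, and $L^\infty$ stands for $C_b(\R^d)$.

For $\kappa>0$ let $m_\kappa$ be the probability measure on $[-1,1]$ with density proportional to $(1-t^2)^{\kappa-1}$, and let $m_0=(\delta_1+\delta_{-1})/2$. Its moment of order $2l$ is $(1/2)_l/(\kappa+1/2)_l$. The normalized Bessel function $j_\nu(u)={}_0F_1(\nu+1;-u^2/4)$ satisfies Gegenbauer's formula \cite[\S11.41]{Wat}
\begin{equation}\label{geg}
j_{\lambda-1/2}(u)\,j_{\lambda-1/2}(u')=\int j_{\lambda-1/2}\bigl(\sqrt{u^2+u'^2+2uu't}\,\bigr)\,dm_\lambda(t).
\end{equation}

The kernel of the $(k,1)$-generalized Fourier transform is $B=\sum_IB_I$, where
\begin{equation}\label{kernel}
B_I(x,\xi)=\int_{[-1,1]^d}j_{\lambda-1/2}\Bigl(\sqrt{2\bigl(|x||\xi|+\textstyle\sum_jx_j\xi_jt_j\bigr)}\,\Bigr)\,t^I\prod_{j=1}^ddm_{k_j}(t_j).
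\end{equation}
We have $|B|\le1$ and $B(0,\xi)=1$. Expanding the Bessel function gives
\begin{equation}\label{series}
B_I(x,\xi)=x^I\sum_{N\ge0}b_{I,N}(x,\xi),
\end{equation}
with locally uniform convergence. Here $b_{I,N}$ is positively homogeneous of degree $N$ in $\xi$ and is a polynomial in $|x|,x_1^2,\dots,x_d^2$. Its coefficients are rational in $k$, with no poles in our range.

Let $\DD$ be the space of functions $e^{-|x|}p(|x|,x)$, where $p$ is a polynomial.

\begin{proposition}[{\cite[Section 5]{BKO}}]
The transform $\F f(\xi)=\int f(x)B(x,\xi)\,d\mu_k(x)$ extends to a unitary operator in $L^2$ with $\F^2=\mathrm{id}$. The space $\DD$ is spanned by eigenfunctions of $\F$.
\end{proposition}

The space $\DD$ is dense in $C_0(\R^d)\cap L^2$. Indeed, a continuous functional on this intersection is a measure $\rho$. If it vanishes on $\DD$, then the Fourier transform of $e^{-|x|}\rho$ is analytic in a strip and has zero Taylor series, so $\rho=0$. In particular, a compactly supported measure $\rho$ is determined by the function $\int B(z,\cdot)\,d\rho(z)$.

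Let $\Sym$ be the space of real symmetric $3\times3$ matrices and $\Omega$ the cone of positive definite ones. For a polynomial $p$ on $\Sym$, the operator $p(-\partial)$ is defined by $p(-\partial_Y)e^{-\tr YG}=p(G)e^{-\tr YG}$.

\begin{proposition}[{\cite[Chapters VII and XI]{FarKor}}]\label{riesz}
\textup{(1)} If $\alpha=1/2$ or $\alpha\ge1$, there is a positive measure $R_\alpha$ on $\overline\Omega$ with $\int e^{-\tr YG}\,dR_\alpha(G)=\det Y^{-\alpha}$, $Y\in\Omega$. For $\alpha>1$,
\[
dR_\alpha(G)=\frac{C\,\det G^{\alpha-2}\,dG}{\Gamma(\alpha)\Gamma(\alpha-1/2)\Gamma(\alpha-1)},
\]
where $C$ does not depend on $\alpha$.

\textup{(2)} The space of polynomials on $\Sym$ is a direct sum of finite-dimensional subspaces, indexed by integers $l_1\ge l_2\ge l_3\ge0$, on which
\[
p(-\partial)\det Y^{-\alpha}=(\alpha)_{l_1}(\alpha-1/2)_{l_2}(\alpha-1)_{l_3}\,p(Y^{-1})\det Y^{-\alpha}.
\]
\end{proposition}

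\section{Generalized translation operators and convolutions}

For $y\in\R^d$ the translation $\tau^y$ and its average $T^y$ over sign changes are defined in $L^2$ by
\[
\F(\tau^yf)=B(y,\cdot)\F f,\qquad \F(T^yf)=B_\varnothing(y,\cdot)\F f.
\]
Both are self-adjoint contractions. We consider the following conditions:
\begin{itemize}
\item[(A)] $\lambda\ge3/2$;
\item[(B)] $\lambda\ge1/2$ and no $k_j$ lies in $(0,1/6)$;
\item[(C)] no $k_j$ lies in $(0,1/2)$.
\end{itemize}
Condition (A) holds for every $k$ if $d\ge5$. Since $\lambda>0$, (C) implies (B). Put
\[
c(\kappa)=\begin{cases}(2\kappa)^{-1/2},&0<\kappa<1/2,\\1,&\text{otherwise},\end{cases}
\qquad M_k=\prod_{j=1}^d\bigl(1+3c(k_j)\bigr),
\]
\[
S_{x,y}=\Bigl\{z\in\R^d\colon \bigl|\sqrt{|x|}-\sqrt{|y|}\bigr|\le\sqrt{|z|}\le\sqrt{|x|}+\sqrt{|y|}\Bigr\}.
\]

\begin{theorem}\label{thmpos}
Assume \textup{(A)} or \textup{(B)}. For all $x,y\in\R_+^d$ there is a unique probability measure $\sigma_{x,y}$ on $S_{x,y}\cap\R_+^d$ such that
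\[
B_\varnothing(x,\xi)B_\varnothing(y,\xi)=\int B_\varnothing(z,\xi)\,d\sigma_{x,y}(z),\qquad \xi\in\R^d.
\]
\end{theorem}

\begin{theorem}\label{thmbdd}
Assume \textup{(A)} or \textup{(C)}. For all $x,y\in\R^d$ there is a unique real measure $\rho_{x,y}$ on $S_{x,y}$ such that
\[
B(x,\xi)B(y,\xi)=\int B(z,\xi)\,d\rho_{x,y}(z),\qquad \xi\in\R^d,
\]
and its total variation is at most $M_k$.
\end{theorem}

\begin{remark}
The difficulty lies in the multiplicities $0<k_j<1/2$. We do not claim that the constants $3/2$, $1/2$ and $1/6$ are necessary.
\end{remark}

The proofs are given in Section~6. Uniqueness was shown in Section~2. Together with weak compactness it implies that the measures are symmetric and weakly continuous in $(x,y)$. We now turn to the consequences.

\begin{theorem}\label{thmLp}
Let $1\le p\le\infty$ and $y\in\R^d$.

\textup{(1)} Under \textup{(A)} or \textup{(C)}, $\|\tau^yf\|_p\le M_k\|f\|_p$ for all $f\in L^p$.

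\textup{(2)} Under \textup{(A)} or \textup{(B)}, $T^y$ is positive on even functions, and $\|T^yf\|_p\le\|f\|_p$ for all even $f\in L^p$.
\end{theorem}

\begin{proof}
We use the duality argument of \cite{GIT}. For $f\in\DD$, the inversion formula and Theorem~\ref{thmbdd} give
\[
\int f\,d\rho_{x,y}=\int B(x,\xi)B(y,\xi)\F f(\xi)\,d\mu_k(\xi)=\tau^yf(x).
\]
By density, $\tau^yf(x)=\int f\,d\rho_{x,y}$ for $f\in C_0\cap L^2$. The same formula defines $\tau^y$ on $C_b$ and gives the case $p=\infty$. For $f,g\in C_c(\R^d)$,
\[
\Bigl|\int\tau^yf\,g\,d\mu_k\Bigr|=\Bigl|\int f\,\tau^yg\,d\mu_k\Bigr|\le M_k\|f\|_1\|g\|_\infty,
\]
which is the case $p=1$. Interpolation with $p=2$ and duality complete the proof of (1). For even $f$ and $x,y\in\R^d_+$ we obtain in the same way $T^yf(x)=\int f\,d\sigma_{x,y}$, and (2) follows.
\end{proof}

For $f,g\in C_c(\R^d)$ let $(f*g)(x)=\int\tau^yf(x)g(y)\,d\mu_k(y)$. If $g$ is even, $\tau^y$ may be replaced here by $T^y$.

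\begin{corollary}\label{young}
Let $1\le p,q,r\le\infty$ and $1/r=1/p+1/q-1$. Under \textup{(A)} or \textup{(C)},
\[
\|f*g\|_r\le M_k\|f\|_p\|g\|_q.
\]
Under \textup{(A)} or \textup{(B)} this holds with constant $1$ for even $f$ and $g$.
\end{corollary}

\begin{proof}
The kernel $K(x,y)=\tau^yf(x)$ is symmetric, so its $L^p$-norm in either variable is at most $M_k\|f\|_p$. Hence the integral operator with this kernel has norm at most $M_k\|f\|_p$ from $L^1$ to $L^p$ and from $L^{p'}$ to $L^\infty$. Now interpolate. For even functions use $T^yf(x)$.
\end{proof}

\section{Projections of Riesz distributions}

Let $J=\diag(1,-1,-1)$ and $V=\{P\in\Sym\colon\tr JP=0\}$. Each $G\in\Sym$ is written uniquely as
\[
G=P+tJ,\qquad P=\pi(G)\in V,\quad t=t(G)=\tfrac13\tr JG.
\]
Put $\PP=\pi(\overline\Omega)$. Since $\diag(2,1,1)\in V\cap\Omega$, the map $\pi$ is proper on $\overline\Omega$, and $\PP$ is a closed convex cone containing no line. Its interior is $\pi(\Omega)$.

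A positive definite form can be diagonalized simultaneously with $J$. Therefore, for $P\in\pi(\Omega)$,
\begin{equation}\label{diag}
P+tJ=g^T\diag(t-e_1,\,e_2-t,\,e_3-t)\,g,\qquad g\in SO_0(1,2),
\end{equation}
where $e_1<e_2\le e_3$ are the roots of $\det(P+tJ)$ and $e_1+e_2+e_3=0$. The roots are continuous in $P$. For every $P\in\PP$ we have $P+tJ\in\overline\Omega$ exactly when $e_1\le t\le e_2$. (If $P$ is on the boundary, only one such $t$ exists, because $\det(P+tJ)\not\equiv0$.) Set
\[
L=e_2-e_1,\qquad \delta=e_3-e_2,\qquad m(P)=\frac{e_2+e_3}2=-\frac{e_1}2.
\]
As $e_1(P)$ is the least $t$ with $P+tJ\in\overline\Omega$, it is subadditive. Thus
\begin{equation}\label{super}
m(P+P')\ge m(P)+m(P').
\end{equation}

If $v^TJv=0$, then $G[v]:=v^TGv$ depends only on $\pi(G)$. By a \emph{cross entry} we mean a linear function $\ell(G)=v^TGv'$ with $v^TJv=v'^TJv'=0$. We put $\bar\ell(P)=\sqrt{P[v]P[v']}$, so that $|\ell(G)|\le\bar\ell(\pi G)$ on $\overline\Omega$.

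\begin{lemma}\label{key}
Let $\kappa\ge0$, $\alpha=\kappa+1/2$, $s\ge0$, and let $\ell$ be a cross entry. There are a positive measure $\nu_s$ and a real measure $\nu_s^\ell$ on $\PP$ such that
\begin{equation}\label{lap}
\int e^{-\tr HP}\,d\nu_s(P)=\det Y^{-\alpha},\qquad
\int e^{-\tr HP}\,d\nu_s^\ell(P)=\ell(-\partial)\det Y^{-\alpha}
\end{equation}
whenever $H\in V$ and $Y=H-sJ/3\in\Omega$. Moreover,

\textup{(1)} $|\nu_s^\ell|\le c(\kappa)\,\bar\ell\,\nu_s$;

\textup{(2)} $e^{-sm}\nu_s\le\nu_0$ if $\kappa=0$ or $\kappa\ge1/6$.
\end{lemma}

\begin{proof}
Note that $\tr YG=\tr HP-st$. If $\kappa=0$ or $\kappa\ge1/2$, let $\nu_s$ and $\nu_s^\ell$ be the images of $e^{st}R_\alpha$ and $\ell e^{st}R_\alpha$ under $\pi$. Both assertions are then clear, since $t\le e_2\le m$ on $\overline\Omega$. It remains to treat $0<\kappa<1/2$.

\smallbreak
\emph{Step 1. The densities.} Put $a=\kappa-1/2$ and suppose first that $1/2<\kappa<1$. The set where $L\delta=0$ is Lebesgue null and will be ignored. With $t=e_2-w$, the density of $\nu_s$ is
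\[
\frac{Ce^{se_2}}{\Gamma(a+1)\Gamma(\kappa)\Gamma(a)}\int_0^Le^{-sw}\bigl(w(L-w)(w+\delta)\bigr)^{a-1}\,dw.
\]
Let $\Phi(z)={}_0F_1(\kappa;z^2/4)$ and $\psi(z)=e^{-z}\Phi(z)$. We have
\[
(w+\delta)^{a-1}=\frac1{\Gamma(1-a)}\int_0^\infty u^{-a}e^{-u(w+\delta)}\,du
\]
and, by Poisson's integral,
\begin{equation}\label{poisson}
\int_0^Le^{-qw}\bigl(w(L-w)\bigr)^{a-1}\,dw=\frac{\Gamma(a)^2}{\Gamma(2a)}\,L^{2a-1}\psi(qL/2).
\end{equation}
Hence, by the duplication formula, the density equals
\begin{equation}\label{dens}
h(P,s)=C_\kappa\,e^{se_2}L^{2a-1}\int_0^\infty u^{-a}e^{-u\delta}\,\psi\Bigl(\frac{(u+s)L}2\Bigr)\,du,
\end{equation}
where
\[
C_\kappa=\frac{2^{1-2a}\sqrt\pi\,C}{\Gamma(1+a)\Gamma(1-a)\Gamma(\kappa)^2}.
\]
Next write $w=L(1-\gamma)/2$ and $\ell(P+tJ)=A_0+A_1\gamma$, $-1\le\gamma\le1$. Then $|A_0|+|A_1|\le\bar\ell(P)$. The density $h^\ell$ of $\nu_s^\ell$ is given by \eqref{dens} with $\psi(z)$ replaced by $e^{-z}(A_0\Phi(z)+A_1\Phi'(z))$.

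These expressions are holomorphic in the strip $0<\Re\kappa<1$, and $h>0$ for real $\kappa$. We take them as the definition of $\nu_s$ and $\nu_s^\ell$ for $0<\kappa<1/2$.

\smallbreak
\emph{Step 2. Proof of \eqref{lap}.} By the identity theorem, it is enough to show that the integrals converge locally uniformly in the strip. Let $b=\Re a\in(-1/2,1/2)$. The asymptotics of the modified Bessel function give $e^{-z}(|\Phi(z)|+|\Phi'(z)|)\lesssim(1+z)^{-b}$ for $z\ge0$, locally uniformly in $\kappa$. Substituting $u\to u/\delta$ in \eqref{dens}, we get
\[
|h|+|h^\ell|\lesssim e^{se_2}(1+|P|)^2\,W_b(P),\qquad W_b=(L\delta)^{2b-1}(L+\delta)^{-b}.
\]
Also, $\tr HP-se_2=\tr Y(P+e_2J)\gtrsim|P|$. The function $W_b$ is homogeneous in $P$, and $W_b\le W_{b_0}+W_{b_1}$ for $b_0\le b\le b_1$. So we only need to check that $W_b$ is integrable over $\PP\cap\{|P|\le1\}$.

We use the coordinates \eqref{diag}. Differentiating in $g$ along the two boosts and the rotation shows that $dP$ is a constant multiple of $L\delta(L+\delta)\,dL\,d\delta\,dg$. Write $g=k_\varphi a_rk_{\varphi'}$, where the $k$'s are rotations and $a_r$, $r\ge0$, is the boost in the first two coordinates. Then $dg=\sinh r\,dr\,d\varphi\,d\varphi'$. For $v=k_{\varphi'}^{-1}(1,1,0)^T$, formula \eqref{diag} with $t=e_2$ gives
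\[
P[v]=e^{2r}(L+\delta\sin^2\varphi).
\]
Therefore, for fixed $L$, $\delta$ and any $0<\varepsilon<1/2$, the set $\{g\colon|P|\le1\}$ has measure
\[
\lesssim\int_0^{2\pi}(L+\delta\sin^2\varphi)^{-1/2}\,d\varphi\lesssim L^{-\varepsilon}(L+\delta)^{\varepsilon-1/2}.
\]
Since $L$ and $\delta$ are bounded when $|P|\le1$, we are left with the integral of
\[
L^{2b-\varepsilon}\delta^{2b}(L+\delta)^{1/2-b+\varepsilon}
\]
over a bounded set. It is finite if $\varepsilon<2b+1$.

\smallbreak
\emph{Step 3. Proof of \textup{(1)}.} Let $q=\Phi'/\Phi$. Comparison of the power series shows that $0\le q(z)\le z/(2\kappa)$. From $\Phi''+(2\kappa-1)\Phi'/z=\Phi$ we obtain
\[
q'=1-q^2+\frac{1-2\kappa}z\,q\le\frac1{2\kappa}-q^2.
\]
As $q(0)=0$, it follows that $q\le c(\kappa)$. Thus $|A_0\Phi+A_1\Phi'|\le c(\kappa)\bar\ell\,\Phi$.

\smallbreak
\emph{Step 4. Proof of \textup{(2)}.} Let $1/6\le\kappa<1/2$ and $\theta=-a\in(0,1/3]$. Fix $\delta>0$. By \eqref{dens}, $e^{-sm}h=C_\kappa\phi(L,s)$, where
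\[
\phi(L,s)=e^{-s\delta/2}L^{-2\theta-1}\int_0^\infty u^\theta e^{-u\delta}\,\psi\Bigl(\frac{(u+s)L}2\Bigr)\,du.
\]
We show that $\partial_s\phi\le0$ by computing a Laplace transform in $L$.

For $a>0$, \eqref{poisson} and the convolution theorem give
\[
\int_0^\infty e^{-pL}L^{2a}\psi(qL/2)\,dL=-\Gamma(2a)\,\partial_p\bigl(p(p+q)\bigr)^{-a}.
\]
Both sides continue analytically to $\Re a>-1/2$, and $-\Gamma(-2\theta)>0$. Hence
\[
\int_0^\infty e^{-pL}L\,\phi(L,s)\,dL=-\Gamma(-2\theta)\,e^{-s\delta/2}\,\partial_p\bigl(p^\theta N(p+s)\bigr),
\]
where $N(q)=\int_0^\infty u^\theta(q+u)^\theta e^{-u\delta}\,du$. Integration by parts yields
\begin{align*}
\frac\delta2N(q)-N'(q)&=\frac{\theta q}2\int_0^\infty u^{\theta-1}(q+u)^{\theta-1}e^{-u\delta}\,du\\
&=\frac{\Gamma(1+\theta)}{2\Gamma(1-\theta)}\,q^{2\theta}\int_0^\infty e^{-w}w^{-\theta}(w+q\delta)^{-\theta}\,dw.
\end{align*}
For the second equality, insert $(q+u)^{\theta-1}=\Gamma(1-\theta)^{-1}\int_0^\infty w^{-\theta}e^{-w(q+u)}\,dw$, integrate in $u$, and replace $w$ by $w/q$. Consequently, the Laplace transform of $-L\,\partial_s\phi$ is a positive multiple of $f'(p)$, where
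\[
f(p)=\int_0^\infty p^\theta(p+s)^\theta\Bigl(\frac{p+s}{w+(p+s)\delta}\Bigr)^\theta e^{-w}w^{-\theta}\,dw.
\]
Each of the three bases in the integrand maps the upper half-plane into itself. Since $3\theta\le1$, we have $\Im f(p)\ge0$ for $\Im p>0$. Also, $f$ is holomorphic in $\mathbb C\setminus(-\infty,0]$ and positive on $(0,\infty)$. Such a function is a Bernstein function \cite[Theorem 6.2]{SSV}, so $f'$ is the Laplace transform of a positive measure. By uniqueness and continuity, $\partial_s\phi\le0$.
\end{proof}

\section{A positive functional}

Let $U$ be a polynomial on $\Sym^d$. The expression on the right of
\begin{equation}\label{defM}
(MU)(-\partial)\det Y^{-\lambda-1}=U(-\partial_{Y_1},\dots,-\partial_{Y_d})\prod_{j=1}^d\det Y_j^{-\alpha_j}\Big|_{Y_1=\dots=Y_d=Y}
\end{equation}
is $\det Y^{-\lambda-1}$ times a polynomial in $Y^{-1}$ and $k$. By Proposition~\ref{riesz}(2), equation \eqref{defM} defines a unique polynomial $MU$ on $\Sym$. Its coefficients are rational in $k$, with no poles for $\lambda>0$. Under (C), comparison of Laplace transforms shows that
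\begin{equation}\label{cond}
U\cdot(R_{\alpha_1}\otimes\dots\otimes R_{\alpha_d})\ \text{ is mapped to }\ MU\cdot R_{\lambda+1}\ \text{ by }\ (G_j)\mapsto\textstyle\sum G_j.
\end{equation}

Put $G_\eta=\diag(1-\eta,\eta,\eta)$, $0<\eta<1$. Then
\[
G_\eta=P_*+(\tfrac13-\eta)J,\qquad P_*=\diag(\tfrac23,\tfrac13,\tfrac13),\qquad m(P_*)=\tfrac13.
\]
Let $\beta_\lambda$ be the probability measure on $(0,1)$ with density proportional to $\eta^{\lambda-1/2}(1-\eta)^{\lambda-1}$, and define
\[
\Lambda(U)=\int_0^1MU(G_\eta)\,d\beta_\lambda(\eta).
\]
This is rational in $k$, and $\Lambda(1)=1$. Polynomials on $V^d$ are regarded as polynomials on $\Sym^d$ by means of $\pi$. Consider the compact set
\[
\KK=\{(P_1,\dots,P_d)\in\PP^d\colon P_1+\dots+P_d=P_*\}.
\]

\begin{proposition}\label{func}
\textup{(1)} Under \textup{(A)} or \textup{(B)} there is a probability measure $\Sigma$ on $\KK$ such that $\Lambda(F)=\int F\,d\Sigma$ for all polynomials $F$ on $V^d$.

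\textup{(2)} Let $\ell_j$, $j\in I$, be cross entries, and put
\[
\ell=\prod_{j\in I}\ell_j(G_j),\qquad \bar\ell=\prod_{j\in I}\bar\ell_j(P_j),\qquad c_I=\prod_{j\in I}c(k_j).
\]
Under \textup{(A)} or \textup{(C)}, $|\Lambda(F\ell)|\le c_I\int|F|\,\bar\ell\,d\Sigma$.
\end{proposition}

\begin{proof}
By the theorems of Weierstrass and Riesz, it suffices to prove for polynomials $F_0$, $F$ on $V^d$ that
\begin{equation}\label{claim}
F_0>c_I|F|\,\bar\ell\ \text{ on }\KK\quad\Longrightarrow\quad\Lambda(F_0)\ge|\Lambda(F\ell)|.
\end{equation}
Under (B) only the case $F=0$ is needed. By compactness, the strict inequality in \eqref{claim} persists on all $(P_j)\in\PP^d$ whose sum lies in some neighbourhood $O$ of $P_*$.

Under (C), relation \eqref{cond} gives $M(F_0\pm F\ell)\ge0$ on $\Omega\cap\pi^{-1}(O)$, and \eqref{claim} follows.

Now let $\lambda>1/2$. Let $\nu_{j,s}$ and $\nu_{j,s}^{\ell_j}$ be the measures of Lemma~\ref{key} for $\kappa=k_j$. With $U=F\ell$ we associate the measure
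\[
F\cdot\bigotimes_{j\in I}\nu_{j,s}^{\ell_j}\otimes\bigotimes_{j\notin I}\nu_{j,s}
\]
on $\PP^d$, and with $U=F_0$ the measure $F_0\cdot\bigotimes_j\nu_{j,s}$. By \eqref{lap}, the Laplace transform of its image under $(P_j)\mapsto\sum P_j$ is the function \eqref{defM} at $Y=H-sJ/3$. Hence this image is the projection of $e^{st}MU\cdot R_{\lambda+1}$. Up to a positive factor depending only on $\lambda$, its density is
\[
D_s^U(P)=\int_{e_1}^{e_2}e^{st}\,MU(P+tJ)\bigl((t-e_1)(e_2-t)(e_3-t)\bigr)^{\lambda-1}\,dt.
\]
As $\lambda>1/2$, this function is continuous in the interior of $\PP$, including the points where $e_2=e_3$. Lemma~\ref{key}(1) shows that $|D_s^{F\ell}|\le D_s^{F_0}$ in $O$. Under (B), Lemma~\ref{key}(2) and \eqref{super} show in addition that $e^{-sm}D_s^{F_0}\le D_0^{F_0}$ in $O$.

We evaluate at $P_*$. The function
\[
\Psi^U(s):=e^{-s/3}D_s^U(P_*)=\int_0^1e^{-s\eta}\,MU(G_\eta)\,\eta^{2\lambda-2}(1-\eta)^{\lambda-1}\,d\eta
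\]
thus satisfies $|\Psi^{F\ell}(s)|\le\Psi^{F_0}(s)$, and under (B) also $\Psi^{F_0}(s)\le\Psi^{F_0}(0)$. Up to a positive factor, $\Lambda(U)$ is the same integral with $e^{-s\eta}$ replaced by $\eta^\varepsilon$, where $\varepsilon=3/2-\lambda$. If $\varepsilon=0$, take $s=0$. Otherwise use
\[
\eta^\varepsilon=\frac1{\Gamma(-\varepsilon)}\int_0^\infty e^{-s\eta}\,\frac{ds}{s^{1+\varepsilon}}\quad(\varepsilon<0),\qquad
\eta^\varepsilon=\frac\varepsilon{\Gamma(1-\varepsilon)}\int_0^\infty(1-e^{-s\eta})\,\frac{ds}{s^{1+\varepsilon}}\quad(0<\varepsilon<1).
\]
The first formula proves \eqref{claim} for $\lambda>3/2$. The second proves $\Lambda(F_0)\ge0$ under (B) for $1/2<\lambda<3/2$.

Finally, assume (B) with $\lambda=1/2$. Either $d=3$ and $k=0$, which falls under (C), or $d=2$ and some $k_j\ge1/4$. In the latter case we increase this $k_j$ slightly and use the continuity of $\Lambda(F_0)$ in $k$.
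\end{proof}

\section{Proofs of the product formulas}

Fix $A,A'>0$. For $\vartheta\in(-\pi,\pi)$ put
\[
\zeta_1=\sqrt A,\quad \zeta_2=\sqrt{A'}\,e^{i\vartheta},\quad \zeta_3=\zeta_1+\zeta_2,\qquad v_i=(|\zeta_i|^2,\Re\zeta_i^2,\Im\zeta_i^2)^T.
\]
Then $v_i^TJv_{i'}=2(\Im\zeta_i\overline{\zeta_{i'}})^2$. In particular, $v_i^TJv_i=0$. Define $r_i\in\R_+^d$ by
\[
r_{i,j}^2=G_j[v_i]=P_j[v_i],\qquad i=1,2,3,\quad j=1,\dots,d.
\]
On $\KK$ we have $|r_i|=|\zeta_i|^2$. Substituting these values, we regard every polynomial in $|r_i|$ and $r_{i,j}^2$ as a polynomial on $V^d$ that depends on $\vartheta$.

Let $\omega_\lambda$ be the probability measure proportional to $|\sin\vartheta|^{4\lambda}\,d\vartheta$, and let
\[
\LL(U)=\int\Lambda(U)\,d\omega_\lambda(\vartheta).
\]
Denote by $s_A$ the probability measure on $\{x\in\R_+^d\colon|x|=A\}$ proportional to $v_k$ times the surface measure.

Given sets $I_1$ and $I_2$, let $I_3$ be their symmetric difference. Each $j\in I_1\cup I_2$ belongs to exactly two of the three sets, say $I_i$ and $I_{i'}$. We put
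\[
\ell=\prod_{j\in I_1\cup I_2}v_i^TG_jv_{i'},\qquad\text{so that}\qquad \bar\ell=r_1^{I_1}r_2^{I_2}r_3^{I_3}.
\]

\begin{lemma}\label{ident}
Let $k\ge0$ and $\lambda>0$, and let $\phi$ be a polynomial in $r_{1,j}^2$ and $r_{2,j}^2$. Then $\LL(\phi)=\iint\phi\,ds_A\,ds_{A'}$ and, for all $N$ and $\xi$,
\begin{equation}\label{mom}
\LL\bigl(\phi\,\ell\,b_{I_3,N}(r_3,\xi)\bigr)=\sum_{N'+N''=N}\LL\bigl(\phi\,(r_1^{I_1}r_2^{I_2})^2\,b_{I_1,N'}(r_1,\xi)\,b_{I_2,N''}(r_2,\xi)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The moments of $\beta_\lambda$ and $s_A$ that occur here, and the trigonometric moments of $\omega_\lambda$, are rational in $k$. So both identities are identities between rational functions of $k$. We may therefore assume that all $n_j=2k_j+1$ are integers, $n_j\ge3$. Put $n=\sum n_j=2\lambda+2$ and write $\R^n=\bigoplus\R^{n_j}$.

\smallbreak
\emph{Step 1. A probabilistic model.} Let $\eta$ and $\vartheta$ be independent with laws $\beta_\lambda$ and $\omega_\lambda$. Given these, let $\mathbf X$ be an $n\times3$ matrix with $\mathbf X^T\mathbf X=G_\eta$ whose law is $O(n)$-invariant. Let $G_j$ be the Gram matrix of its $j$-th block of rows. The Gram matrix of a Gaussian $n_j\times3$ matrix has law $e^{-\tr G}R_{\alpha_j}$. Hence \eqref{cond} shows that $\LL(U)=\EE\,U(G_1,\dots,G_d)$.

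Equip $\R\times\R^n$ with the form $[(x_0,X),(x_0',X')]=x_0x_0'-\<X,X'\>$. For $v\in\R^3$ with first coordinate $v_0$, put $\widehat X(v)=(v_0,\mathbf Xv)$. Then
\[
[\widehat X(v),\widehat X(v')]=\eta\,v^TJv'.
\]
Thus $\widehat X_i=\widehat X(v_i)=(|X_i|,X_i)$ are null vectors, and the blocks $X_{i,j}$ of $X_i$ have lengths $r_{i,j}$. With $\gamma=\eta\sin^2\vartheta$ we have
\[
Q:=[\widehat X_1,\widehat X_2]=2AA'\gamma.
\]
The vector $\Xi=\widehat X_3-\widehat X_1-\widehat X_2$ is orthogonal to $\widehat X_1$ and $\widehat X_2$. It satisfies $[\Xi,\Xi]=-2Q$, and its first coordinate is $2\sqrt{AA'}\cos\vartheta$.

Put $t=\cos\vartheta/\sqrt{1-\gamma}$. The pair $(\gamma,\cos\vartheta)$ has density proportional to $\gamma^{\lambda-1/2}(1-\gamma-\cos^2\vartheta)^{\lambda-1}$. Hence $(\gamma,t)$ has density proportional to
\[
\bigl(\gamma(1-\gamma)\bigr)^{\lambda-1/2}(1-t^2)^{\lambda-1}.
\]
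The cosine of the angle between $X_1$ and $X_2$ is $1-2\gamma$, and $\lambda-1/2=(n-3)/2$. By $O(n)$-invariance, $X_1$ and $X_2$ are independent and uniformly distributed on the spheres of radii $A$ and $A'$. This proves the first identity. Moreover, $t$ is independent of $(X_1,X_2)$ and has law $m_\lambda$.

\smallbreak
\emph{Step 2. Addition on the light cone.} The space $\mathcal N=\{\widehat X_1,\widehat X_2\}^\perp$ is negative definite and has dimension $n-1$. If $a=[\widehat X_1,\widehat Y]$ and $a'=[\widehat X_2,\widehat Y]$, then the component of $\widehat Y$ in $\mathcal N$ has squared length
\begin{equation}\label{length}
2aa'/Q-[\widehat Y,\widehat Y].
\end{equation}
For $\widehat Y=(1,0)$ this equals $(1-\gamma)/\gamma$. So, up to a fixed sign, $t$ is the cosine of the angle in $\mathcal N$ between $\Xi$ and this component. The orthogonal complement of this component in $\mathcal N$ is $\{0\}\times\{X_1,X_2\}^\perp$, and the conditional law of $\Xi$ is invariant under its orthogonal group. Since $m_\lambda$ is the law of a coordinate on $\mathbb S^{n-2}$, we conclude that, given $X_1$ and $X_2$, the vector $\Xi$ is uniformly distributed on the sphere of radius $\sqrt{2Q}$ in $\mathcal N$.

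Now take $\widehat Y=(|Y|,-Y)$. By \eqref{length},
\[
[\widehat X_3,\widehat Y]=a+a'+2\sqrt{aa'}\,t',
\]
where $t'$ has conditional law $m_\lambda$. For
\[
\mathcal B(X,Y)=j_{\lambda-1/2}\bigl(\sqrt{2(|X||Y|+\<X,Y\>)}\,\bigr)
\]
formula \eqref{geg} gives
\begin{equation}\label{cone}
\EE\bigl(\mathcal B(X_3,Y)\mid X_1,X_2\bigr)=\mathcal B(X_1,Y)\,\mathcal B(X_2,Y).
\end{equation}

\smallbreak
\emph{Step 3. Averaging in the blocks.} Let $Y$ have blocks $\xi_ju_j$, where $u_j\in\R^{n_j}$ are uniformly distributed unit vectors, independent of each other and of everything else. The scalar product of $u_j$ with a fixed unit vector has law $m_{k_j}$. We multiply \eqref{cone} by
\[
\phi\prod_{j\in I_1\cap I_2}\<X_{1,j},X_{2,j}\>\prod_{j\in I_1\setminus I_2}\<X_{1,j},u_j\>\prod_{j\in I_2\setminus I_1}\<X_{2,j},u_j\>
\]
and take expectations.

On the right, average $X_{1,j}$ and $X_{2,j}$ independently over the rotations fixing $u_j$. This replaces $X_{i,j}$ in the above product by $\<X_{i,j},u_j\>u_j$. By \eqref{kernel}, the result is
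\[
\EE\bigl(\phi\,r_1^{I_1}r_2^{I_2}B_{I_1}(r_1,\xi)B_{I_2}(r_2,\xi)\bigr).
\]
On the left, average $u_j$ over the rotations fixing $X_{3,j}$. This replaces $u_j$ in the product by $\<u_j,X_{3,j}\>X_{3,j}/r_{3,j}^2$, and the result is
\[
\EE\bigl(\phi\,\ell\,B_{I_3}(r_3,\xi)/r_3^{I_3}\bigr).
\]
Comparing the terms of degree $N$ in $\xi$, we arrive at \eqref{mom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmpos}]
The case $x=0$ or $y=0$ is trivial. Let $|x|=A$ and $|y|=A'$ be positive. Let $\Pi$ be the law of $(r_1,r_2,r_3)$ under $\Sigma\otimes\omega_\lambda$, with $\Sigma$ from Proposition~\ref{func}. We have $r_3\in S_{r_1,r_2}$, because $\sqrt{|r_3|}=|\zeta_1+\zeta_2|$. By Lemma~\ref{ident}, the pair $(r_1,r_2)$ has law $s_A\otimes s_{A'}$. Summing \eqref{mom} over $N$ with $I_1=I_2=\varnothing$, we get
\[
\int\phi\,B_\varnothing(r_3,\xi)\,d\Pi=\int\phi\,B_\varnothing(r_1,\xi)B_\varnothing(r_2,\xi)\,d\Pi.
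\]
The polynomials $\phi$ are dense in the continuous functions of $(r_1,r_2)$. Hence, for almost all $(x,y)$, the conditional law $\sigma_{x,y}$ of $r_3$ given $(r_1,r_2)=(x,y)$ satisfies the product formula for all rational $\xi$, and so for all $\xi$. The measure $s_A\otimes s_{A'}$ has full support. Therefore weak limits give the required measures for all remaining pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmbdd}]
We keep the same notation. By Proposition~\ref{func}(2), every polynomial $f$ in $|r_3|$ and $r_{i,j}^2$ satisfies
\[
|\LL(f\ell)|\le c_{I_1\cup I_2}\int|f|\,r_1^{I_1}r_2^{I_2}r_3^{I_3}\,d\Pi.
\]
By the Hahn--Banach theorem there is a real Borel function $w_{I_1,I_2}(r_1,r_2,r_3)$, bounded in absolute value by $c_{I_1\cup I_2}$, such that
\[
\LL(f\ell)=\int f\,w_{I_1,I_2}\,r_1^{I_1}r_2^{I_2}r_3^{I_3}\,d\Pi.
\]
Summing \eqref{mom} over $N$ and using \eqref{series}, we obtain
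\[
\int\phi\,r_1^{I_1}r_2^{I_2}\bigl(w_{I_1,I_2}B_{I_3}(r_3,\xi)-B_{I_1}(r_1,\xi)B_{I_2}(r_2,\xi)\bigr)\,d\Pi=0.
\]
The coordinates of $r_1$ and $r_2$ are almost surely positive. Thus, for almost all $(x,y)$ and all $\xi$,
\[
B_{I_1}(x,\xi)B_{I_2}(y,\xi)=\int B_{I_3}(z,\xi)\,w_{I_1,I_2}(x,y,z)\,d\sigma_{x,y}(z).
\]
For sign changes $\epsilon\in\{\pm1\}^d$ we have
\[
B_I(\epsilon x,\xi)=\epsilon^IB_I(x,\xi),\qquad B_I(z,\xi)=2^{-d}\sum_\epsilon\epsilon^IB(\epsilon z,\xi).
\]
Summation over $I_1$ and $I_2$ now gives $\rho_{x,y}$ for a dense set of pairs with $|x|=A$, $|y|=A'$. Its total variation is at most
\[
\sum_{I_1,I_2}c_{I_1\cup I_2}=\prod_{j=1}^d\bigl(1+3c(k_j)\bigr)=M_k.
\]
Passing to weak limits finishes the proof.
\end{proof}

\section{Bessel functions of type $B_2$}

Let $W$ be the Weyl group of type $B_2$, with the Dunkl weight $|x_1^2-x_2^2|^{2k_1}|x_1x_2|^{2k_2}$ and the chamber $\mathcal C=\{x_1\ge x_2\ge0\}$. Let $E_k$ be the Dunkl kernel and
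\[
\mathcal J_k(x,\xi)=\frac18\sum_{w\in W}E_k(wx,i\xi)
\]
the generalized Bessel function. The Dunkl measure is normalized so that $e^{-|x|^2/2}$ has integral $1$.

\begin{theorem}\label{thmB2}
Suppose that either $k_1+k_2\ge3/2$, or $k_1+k_2\ge1/2$ and neither multiplicity lies in $(0,1/6)$.

\textup{(1)} For all $x,y\in\mathcal C$ there is a probability measure $\sigma^W_{x,y}$ on $\mathcal C$, supported in $\{||x|-|y||\le|z|\le|x|+|y|\}$, such that
\[
\mathcal J_k(x,\xi)\mathcal J_k(y,\xi)=\int\mathcal J_k(z,\xi)\,d\sigma^W_{x,y}(z),\qquad\xi\in\R^2.
\]

\textup{(2)} The average of the Dunkl translations by the vectors $wy$, $w\in W$, is a positive contraction on $W$-invariant functions in the weighted $L^p$, $1\le p\le\infty$.

\textup{(3)} Young's inequality holds with constant $1$ for the Dunkl convolution of any two $W$-invariant functions.
\end{theorem}

\begin{remark}
For constant multiplicity $k_1=k_2=k$ the hypothesis reads $k\ge1/4$. Parts (2) and (3) are the analogues of the results of \cite[Section 3]{GIT} with the spherical mean replaced by a mean over eight points. Accordingly, radial functions are replaced by invariant ones.
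\end{remark}

\begin{proof}
Put $\Theta(x)=\bigl((x_1^2-x_2^2)/2,\;x_1x_2\bigr)$, so that $|\Theta(x)|=|x|^2/2$. The integral representation of the Bessel function of type $B_2$ given by B.~Amri and N.~Demni \cite{AmrDem} states that
\[
\mathcal J_k(x,\xi)=\iint j_{k_1+k_2-1/2}\bigl(\sqrt{Z/2}\,\bigr)\,dm_{k_1}(t_1)\,dm_{k_2}(t_2),
\]
where
\[
Z=|x|^2|\xi|^2+t_1(x_1^2-x_2^2)(\xi_1^2-\xi_2^2)+4t_2x_1x_2\xi_1\xi_2.
\]
It extends to vanishing multiplicities by continuity. In view of \eqref{kernel}, this says that
\[
\mathcal J_k(x,\xi)=B_\varnothing(\Theta(x),\Theta(\xi)),\qquad d=2,\quad\lambda=k_1+k_2.
\]
The map $\Theta$ is a homeomorphism of $\mathcal C$ onto $\R_+^2$, and it carries the Dunkl measure to $\mu_k$. Hence $f\mapsto f\circ\Theta$ identifies even functions with $W$-invariant ones, preserves the $L^p$-norms, and intertwines $\F$ with the Dunkl transform. The three assertions now follow from Theorem~\ref{thmpos}, Theorem~\ref{thmLp}(2) and Corollary~\ref{young}.
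\end{proof}

\end{document}
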